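# Smooth isotopy of Lagrangian spheres and cyclic quotient singularities

Claude

*Autonomous unpublished manuscript*

## Abstract

We classify Lagrangian spheres up to smooth isotopy in every Milnor fibre of every cyclic quotient surface singularity. The complete invariant is the homology class together with, in certain classes, an integer winding number. Homotopy detects this integer only modulo the order of the fundamental group, and in a simply connected Milnor fibre topological isotopy does not detect it at all. For the Milnor fibres $B_{d,p,q}$ of T-singularities we sharpen a theorem of Buck to a normal form: every Lagrangian sphere comes from exactly one member of an explicit list by Hamiltonian isotopy and squared Dehn twists. The proofs use closed $J$-holomorphic curves and Baraglia's families version of Donaldson's diagonalisation theorem.

## 1 Introduction

This paper determines the smooth isotopy classes of Lagrangian spheres in the Milnor fibres of cyclic quotient surface singularities. Our starting point is Buck's work [Bu] on the Milnor fibre
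$$B_{d,p,q}=\Big\{z_1z_2=\prod_{a=1}^d(z_3^p-a)\Big\}\Big/\Gamma_p$$
of the T-singularity $\frac1{dp^2}(1,dpq-1)$. Here $p>q\ge1$ are coprime, and the group $\Gamma_p$ of $p$-th roots of unity acts with weights $(1,-1,q)$. Buck proves that every Lagrangian sphere in $B_{d,p,q}$ is Hamiltonian isotopic to the image of a standard sphere under a word in $d-1$ Dehn twists and a twist $\tau_{p,q}$ about a Lagrangian pinwheel. That theorem produces all the spheres, but does not say which of them are smoothly isotopic. We settle this question, and do so for all cyclic quotient singularities.

We first describe the spheres. A Milnor fibre $W$ of a cyclic quotient singularity is a Stein surface built from a chain of curves $C_1,\dots,C_m$ with multiplicities $p_j\ge1$, by blowing up $d_j\ge0$ points on each $C_j$. The construction is recalled in Section 2.1. The fundamental group of $W$ is cyclic of order
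$$g=\gcd\{p_j: d_j>0\},$$
and for each $j$ there is an open subset
$$V_j=\{xy=P_j(w),\ w\neq0\}\subset W,\qquad P_j(w)=\prod_{a=1}^{d_j}(w-a).$$
Let $\gamma\subset\mathbb C^\times$ be an embedded path from a root $a$ of $P_j$ to a root $b>a$, avoiding the other roots. Its *winding number* is $k=\frac1{2\pi}\int_\gamma d\arg w\in\mathbb Z$. The set $\{|x|=|y|,\ w\in\gamma\}$ is a sphere whose smooth isotopy class depends only on $(j,a,b,k)$. We denote it by $\Sigma^k_{j,a,b}$ and call it a *standard sphere*. Throughout, spheres are unoriented and isotopies are compactly supported.

**Theorem 1.1.** *Let $W$ be a Milnor fibre of a cyclic quotient surface singularity.*

1. *Every Lagrangian sphere in $W$ is smoothly isotopic to a standard sphere, and every standard sphere is smoothly isotopic to a Lagrangian sphere.*
2. *Two standard spheres are homologous up to sign if, and only if, they have the same $(j,a,b)$.*
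3. *$\Sigma^k_{j,a,b}$ and $\Sigma^{k'}_{j,a,b}$ are homotopic if, and only if, $k\equiv k' \pmod g$.*
4. *They are smoothly isotopic if, and only if, $k=k'$ or $p_j=1$.*
5. *If $W$ is simply connected, they are always topologically isotopic.*

The surface $B_{d,p,q}$ is the case in which only one $d_j$ is non-zero, with $(d_j,p_j)=(d,p)$. Its matching cycles are the Lagrangian spheres $L_\gamma=\{|z_1|=|z_2|,\ z_3^p\in\gamma\}$. For each $1\le a<b\le d$ and $k\in\mathbb Z$, fix one path from $a$ to $b$ with winding number $k$, and call its matching cycle $L^k_{a,b}$. Buck's theorem then takes the following sharper form.

**Theorem 1.2.** *Let $L\subset B_{d,p,q}$ be a Lagrangian sphere. There is exactly one triple $(a,b,k)$ such that $L$ is Hamiltonian isotopic to the image of $L^k_{a,b}$ under a word in squared Dehn twists about matching cycles. Two Lagrangian spheres are smoothly isotopic if, and only if, they have the same triple.*

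Thus squared Dehn twists account for all Lagrangian knotting in $B_{d,p,q}$. Buck shows that the spheres $\tau_{p,q}^{kp}(L^0_{1,2})$, $k\in\mathbb Z$, are homotopic but not Lagrangian isotopic. Theorem 1.2 shows that they are not even smoothly isotopic.

**Example 1.3.** The singularity $\frac1{13}(1,8)$ has a Milnor fibre with $(p_1,p_2,p_3)=(1,2,1)$ and $(d_1,d_2,d_3)=(1,2,0)$. It is simply connected. All its Lagrangian spheres are topologically isotopic, and their smooth isotopy classes are indexed by $\mathbb Z$.

Two questions are not settled here. We do not classify the spheres up to topological isotopy when $g>1$. Our statement about Hamiltonian isotopy, Theorem 1.2, covers only $B_{d,p,q}$ and uses Buck's theorem as an input. Theorem 1.1 is independent of that theorem.

### 1.1 Historical context

Seidel [Se1] found Lagrangian spheres that are smoothly isotopic but not Lagrangian isotopic, using the fact that a squared Dehn twist is smoothly trivial. Hind [Hi] and Wu [Wu] showed that every Lagrangian sphere in an $A_n$ Milnor fibre comes from a standard one by Dehn twists. It follows that homologous Lagrangian spheres there are smoothly isotopic. The same conclusion holds in closed rational surfaces, by Li–Wu [LW] and Borman–Li–Wu [BLW]. For Lagrangian tori it can fail, as Vidussi showed [Vi].

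The closest earlier work is [Bu]. Since then, Adaloglou, Bargalló i Gómez and Hauber [ABH] have shown that $\tau_{p,q}$ generates the symplectic mapping class group of $B_{1,p,q}$, a manifold which contains no Lagrangian spheres.

Gauge theory for families has been used to obstruct isotopies of surfaces by Baraglia [Ba3], and isotopies of products of Dehn twists by Konno, Lin, Mukherjee and Muñoz-Echániz [KLMM]. We use Baraglia's constraints on families of definite 4-manifolds [Ba1, Ba2]. Our model of $W$, and its embedding in a definite manifold, come from Lisca [Li] and Némethi–Popescu-Pampu [NP].

### 1.2 Outline of the proof

Section 2 writes $W$ as the complement of a chain of curves $D$ in a rational surface $X$. It describes the standard spheres as pairs of exceptional curves joined by a tube, computes their homotopy classes, and realises them as vanishing cycles.

Section 3 treats an arbitrary Lagrangian sphere. After a perturbation of the symplectic form it becomes a holomorphic $(-2)$-curve, and we express it as two exceptional spheres joined by a tube. A generic path of almost complex structures then moves these two spheres to the standard exceptional curves.

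Sections 4 and 5 show that the winding number is a smooth invariant when $p_j\ge2$. One can change it by a suitable integer $N\ne0$ through an isotopy that is allowed to cross $C_j$. An isotopy inside $W$ with the same effect would close this up to a loop of spheres in a negative definite manifold. Dehn twisting about these spheres gives a loop of diffeomorphisms, hence a bundle over $S^2$, and that bundle violates Baraglia's constraint.

## 2 A compactification of $W$ and its standard spheres

This section sets up the model and proves the parts of Theorem 1.1 that need neither pseudoholomorphic curves nor 4-manifold theory.

### 2.1 Compactification construction

Let $C_0\subset\mathbb{CP}^2$ be a line, and let $(t,u)$ be coordinates on its complement. Let $Y\to\mathbb{CP}^2$ be a finite sequence of toric blow ups over the origin. The total transform of $\{t=0\}$ is a chain $C_1,\dots,C_m$. Here $C_1$ is the proper transform, and $C_m$ meets the proper transform $H$ of $\{u=0\}$.

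Let $p_j\ge1$ and $\nu_j\ge0$ be the orders of vanishing of $t$ and $u$ along $C_j$. Choose integers with $rp_j+r'\nu_j=1$, taking $(r,r')=(1,0)$ if $p_j=1$, and put
$$x=t^ru^{r'},\qquad w=u^{p_j}t^{-\nu_j}.$$
We suppress the dependence on $j$. Let $C_j^\circ$ be the open orbit in $C_j$, and let $U_j$ be its union with the open torus. Then $(x,w)$ identifies $U_j$ with $\mathbb C\times\mathbb C^\times$ and $C_j^\circ$ with $\{x=0\}$.

For each $j$, blow up the points $w=1,\dots,d_j$ of $C_j^\circ$. Call the result $X$ and the exceptional curves $E_{j,a}$. Keep the names $C_i$ for the proper transforms, and set
$$D=C_0\cup C_1\cup\dots\cup C_m,\qquad W=X\setminus D.$$
The part of $W$ lying over $U_j$ is $V_j$, with $y=P_j(w)/x$.

Suppose that the Hirzebruch–Jung continued fraction $[1-C_1^2,-C_2^2,\dots,-C_m^2]$, computed in $X$, has all entries at least $2$, and write its value as $n/(n-l)$. Then $W$ is a Milnor fibre of $\frac1n(1,l)$, and all Milnor fibres arise in this way. This is Lisca's description of the fillings of lens spaces [Li], matched with the smoothings in [NP, §8]. We work with this affine model from now on. In Example 1.3 the continued fraction is $[3,3,2]=13/5$.

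**Example 2.1.** Projection to $(z_1,z_3)$ exhibits $B_{d,p,q}$ as the blow up of $(\mathbb C^2\setminus0)/\Gamma_p$ at $d$ points of the curve $\{z_1=0\}$, with the proper transform of that curve removed. Put $t=z_1^p$ and $u=z_1^{p-q}z_3$. We obtain the model above with a single non-zero $d_j=d$, and with $(p_j,\nu_j)=(p,p-q)$. The coordinates on $V_j$ are $w=z_3^p$, $x=z_1z_3^{r'}$ and $y=z_2z_3^{-r'}$.

Write $h=[C_0]$ and $e_{j,a}=[E_{j,a}]$. For $i\ge2$, let $f_i$ be the total exceptional class of the blow up that creates $C_i$. Let $\mathcal E$ be the set of all the $f_i$ and $e_{j,a}$. Then $\{h\}\cup\mathcal E$ is an orthogonal basis of $H_2(X)$, and $c_1(X)=3h-\sum_{\varepsilon\in\mathcal E}\varepsilon$. For $i\ge2$, the class $[C_i]$ is $f_i$ minus the classes of the later blow ups centred on $C_i$. The same formula holds for $C_1$ with $h$ in place of $f_i$.

**Lemma 2.2.** *If $p_j\ge2$, there are indices $1\le i<j<i'\le m$ with $f_j\cdot C_i=f_j\cdot C_{i'}=1$.*

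*Proof.* The orders of $(t,u)$ along two adjacent toric curves form a basis of $\mathbb Z^2$, and along $H$ they are $(0,1)$. So any curve of the chain that meets $H$ at some stage has multiplicity $1$. Hence $j\neq1$, and $C_j$ was created by blowing up the intersection of two curves $C_i$ and $C_{i'}$. ∎

For $\lambda_0\gg\lambda_1\gg\dots\gg\lambda_m>0$, the divisor $A=\sum\lambda_iC_i$ is positive on every component of $D$. Every other curve meets $D$, because $t$ and $u$ are regular on $W$ and each $E_{j,a}$ meets $D$. By Nakai's criterion $A$ is ample. It gives a Kähler form $\omega_X$ on $X$ with an exhausting potential on $W$.

We equip $W$ with the symplectic form of any exhausting strictly plurisubharmonic function with complete Liouville field. We use three standard facts; see [CE, Chapter 11] and [Se2, §4b].

- Any two such forms are related by a diffeomorphism isotopic to the identity.
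- If the points blown up on the $C_j^\circ$ move along a path, remaining distinct, the resulting family of surfaces can be trivialised by symplectomorphisms.
- These forms are completions of $\omega_X|_W$. By the Liouville flow, a smooth isotopy class contains a Lagrangian sphere for them exactly when it contains one for $\omega_X$.

### 2.2 Spheres over arcs

The circle acts on $V_j$ by $(e^{i\theta}x,e^{-i\theta}y,w)$, with orbit map
$$(w,\mu):V_j\to\mathbb C^\times\times\mathbb R,\qquad\mu=|x|^2-|y|^2.$$
The action is free except over the *marked points* $(a,0)$, $1\le a\le d_j$. Near these the orbit map is modelled on the Hopf map $\mathbb C^2\to\mathbb R^3$.

An *arc* is a smoothly embedded path in $\mathbb C^\times\times\mathbb R$ joining two marked points and avoiding the others. Its preimage is a smooth sphere, and an isotopy of arcs gives an isotopy of spheres. The winding number of an arc is that of its projection to $\mathbb C^\times$.

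**Lemma 2.3.** *Arcs with the same endpoints and winding number are isotopic. If $p_j=1$, the isotopy class of $\Sigma^k_{j,a,b}$ in $W$ does not depend on $k$.*

*Proof.* Let $Q$ be $\mathbb C^\times\times\mathbb R$ with the other marked points removed. Taking endpoints defines a fibration from $\operatorname{Emb}([0,1],Q)$ to the space of ordered pairs of distinct points of $Q$. The total space is homotopy equivalent to the unit tangent bundle of $Q$. Since $\dim Q=3$, the map on fundamental groups is the diagonal $\pi_1Q\to\pi_1Q\times\pi_1Q$. So the components of the fibre are the homotopy classes of paths with the given ends, and these are classified by the winding number.

If $p_j=1$ then $x=t$ and $u=x^{\nu_j}w$. So $W$ contains the whole surface $\{xy=P_j(w)\}$, including the fibre $w=0$. Its orbit space is $\mathbb C\times\mathbb R$, and the same argument applies with $Q$ simply connected. ∎

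We need a second description. Let $E,E'\subset X$ be disjoint embedded spheres, each meeting $D$ in a single transverse point of $C_j\setminus\operatorname{Sing}D$. Let $\gamma\subset C_j\setminus\operatorname{Sing}D$ be an embedded path between these points. Choose a thin tubular neighbourhood of $C_j$ along $\gamma$ in which $E$ and $E'$ are fibres. Delete these two fibre discs and insert the circle bundle over $\gamma$. After rounding corners we obtain a sphere
$$T(E,E',\gamma)\subset W.$$
Its isotopy class in $W$ does not depend on the choices, and is constant when $(E,E',\gamma)$ varies smoothly.

The curve $E_{j,a}\cap V_j=\{x=0,\ w=a\}$ lies over the downward ray from $(a,0)$, and $(1/y,w)$ are coordinates near $C_j^\circ$. Suppose $\gamma\subset C_j^\circ$ runs from $a$ to $b$, avoids the other roots, and has winding number $k$. Then $T(E_{j,a},E_{j,b},\gamma)$ lies over an arc that goes down from $(a,0)$, follows $\gamma$, and comes up to $(b,0)$. Hence
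$$T(E_{j,a},E_{j,b},\gamma)\simeq\Sigma^k_{j,a,b},\qquad[\Sigma^k_{j,a,b}]=\pm(e_{j,a}-e_{j,b})\in H_2(X).\tag{2.1}$$

### 2.3 Homotopy classes

**Lemma 2.4.** *We have $\pi_1(W)\cong\mathbb Z/g$. The spheres $\Sigma^k_{j,a,b}$ and $\Sigma^{k'}_{j,a,b}$ are homologous up to sign, and they are homotopic exactly when $k\equiv k'\pmod g$.*

*Proof.* Removing the affine lines $E_{j,a}\cap W$ from $W$ leaves $W^\circ=\mathbb C^\times_t\times\mathbb C_u$. The function $t$ vanishes to order $p_j$ along $E_{j,a}$. So $\pi_1(W)=\mathbb Z/g$, and the universal cover $\widetilde W$ is given by adjoining $t^{1/g}$.

Both $W^\circ$ and its preimage in $\widetilde W$ have $H_2=0$. Thus a class in $H_2(W)$ is determined by its intersection numbers with the removed lines. With (2.1), this proves the claim about homology. In the same way, a class in $\pi_2(W)=H_2(\widetilde W)$ is determined by its intersection numbers with the lifts of these lines.

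On $V_j$ we have $t=x^{p_j}w^{-r'}$. Since $g\mid p_j$ and $r'$ is prime to $p_j$, the cover over $V_j$ is given by adjoining $w^{1/g}$. A lift of $\{|x|=|y|,\ w\in\gamma\}$ meets one lift of $E_{j,a}$ and one lift of $E_{j,b}$, once each and with opposite signs. It meets no other lifted line. The values of $w^{1/g}$ on these two lifts have ratio $(b/a)^{1/g}e^{2\pi ik/g}$. Up to deck transformations, the class therefore determines and is determined by $k$ modulo $g$. ∎

### 2.4 Lagrangian representatives

**Proposition 2.5.** *Every standard sphere is smoothly isotopic to a Lagrangian sphere.*

*Proof.* Let $\gamma$ be a path defining the sphere. Slide the blown up points $a$ and $b$ along $\gamma$ towards an interior point $w_0$, shortening $\gamma$ as they move. The spheres over the shortened paths form a smooth family. By the facts in Section 2.1, it suffices to treat the case where the two points are $w_0\pm\sqrt\epsilon$, with $\epsilon$ small, and $\gamma$ is the segment between them.

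Let $\epsilon$ range over a small disc, and let $P_\epsilon$ be the polynomial with these two roots and the remaining roots of $P_j$. Perform the blow ups on $C_j$ using the ideal $(x,P_\epsilon(w))$. This gives a family of projective surfaces with smooth total space and a single critical point, which lies away from $D$. After multiplying $y$ by a unit, the family near that point is
$$xy=(w-w_0)^2-\epsilon.$$
The argument of Section 2.1 shows that $A$ is ample on every fibre, including the nodal one. So, over a smaller disc, the total space has a Kähler form whose restriction to each smooth fibre is of the type $\omega_X$.

For small $\epsilon\ne0$ the vanishing cycle is a Lagrangian sphere disjoint from $D$. Its smooth isotopy class near the critical point is independent of the Kähler form, since Kähler forms can be interpolated linearly. For the standard form in the chart above, it is the invariant sphere over the segment $\gamma$. ∎

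## 3 Isotopy to a standard sphere

The aim of this section is the following result.

**Proposition 3.1.** *Every Lagrangian sphere $L\subset W$ is smoothly isotopic in $W$ to a standard sphere.*

By Section 2.1 we may assume that $L$ is Lagrangian for $\omega_X$.

### 3.1 Homology classes and holomorphic curves

**Lemma 3.2.** *There are $j$ and $a\ne b$ such that $[L]=e_{j,a}-e_{j,b}$.*

*Proof.* We have $L\cdot h=0$, $L^2=-2$ and $c_1(L)=0$. So $[L]=\varepsilon-\varepsilon'$ for distinct $\varepsilon,\varepsilon'\in\mathcal E$. Since $L$ misses $D$, these two classes have the same intersection number with every $C_i$. The class $f_i$ is the only member of $\mathcal E$ that is negative on $C_i$, so neither class is an $f_i$. Finally, $e_{j,a}\cdot C_i=\delta_{ij}$. ∎

Since $L^2\ne0$, there is a closed 2-form $\eta$ supported near $L$ that restricts to an area form on $L$. For small $\delta>0$, the form $\omega=\omega_X+\delta\eta$ is symplectic and tames the complex structure $J_0$ of $X$. The sphere $L$ is $\omega$-symplectic. Label $a$ and $b$ so that Lemma 3.2 holds for its symplectic orientation.

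Let $\mathcal J$ be the space of $\omega$-tame almost complex structures for which all components of $D$ are holomorphic. It is path connected, because the Cayley transform based at $J_0$ identifies it with a convex set. We use positivity of intersections, adjunction, generic transversality and automatic transversality as in [MS] and [We, Chapter 2].

**Lemma 3.3.** *Let $J\in\mathcal J$, and let $e$ be one of the classes $e_{i,c}$. There is an embedded $J$-holomorphic sphere in a class $e-\varepsilon_1-\dots-\varepsilon_l$, where $l\ge0$ and the $\varepsilon_s$ are distinct elements of $\mathcal E\setminus\{e\}$. It is not a component of $D$, and its Fredholm index is $-2l$.*

*Proof.* The class $e$ contains an embedded $J_0$-holomorphic sphere of square $-1$, so its Gromov–Witten invariant is $1$. Thus $e$ is a sum of classes of simple $J$-holomorphic spheres, possibly with repetitions. Each summand pairs non-negatively with $h=[C_0]$, and $e\cdot h=0$. So each summand has the form $\sum_{\varepsilon\in\mathcal E}n_\varepsilon\varepsilon$.

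Some summand has $n_e\ge1$. For it, the adjunction inequality reads
$$\sum_\varepsilon n_\varepsilon(n_\varepsilon+1)\le2,$$
with equality exactly when the sphere is embedded. All terms on the left are non-negative. Hence $n_e=1$, the other coefficients are $0$ or $-1$, and the sphere is embedded. It has $c_1=1-l$ and index $2c_1-2=-2l$. No component of $D$ has a positive coefficient of $e$. ∎

### 3.2 Splitting the sphere

**Lemma 3.4.** *There are $J_1\in\mathcal J$, disjoint embedded $J_1$-holomorphic spheres $E'$ and $E$ in the classes $e_{j,a}$ and $e_{j,b}$, and a path $\gamma$, such that $L$ is isotopic in $W$ to $T(E',E,\gamma)$.*

*Proof.* Choose $J\in\mathcal J$ that makes $L$ holomorphic and is generic outside $D\cup L$. Apply Lemma 3.3 to $e_{j,b}$. The resulting sphere $E$ is not contained in $D\cup L$, so its index is non-negative and its class is $e_{j,b}$. By positivity of intersections, $E$ meets each of $C_j$ and $L$ once transversely, and it misses the rest of $D$.

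Choose a complex normal bundle of $E$ that is tangent to $C_j$ and $L$ at these two points. It has degree $-1$. We can therefore identify a neighbourhood $\mathcal N$ of $E$ with the blow up at the origin of a bidisc $\{|x|,|w|<\rho\}$, in such a way that:

- $C_j$ and $L$ are the proper transforms of $\{x=0\}$ and $\{w=0\}$;
- the complex structure $I$ of the model agrees with $J$ along $E$.

For small $\rho$, the form $\omega$ tames $I$ on $\mathcal N$.

Let $\chi$ be a non-increasing cut-off function, equal to $1$ on $[0,\rho/3]$ and to $0$ on $[2\rho/3,\rho]$. For small $\kappa>0$, define $E'$ by replacing $L\cap\mathcal N$ with the graph $\{w=\kappa\chi(|x|)\}$. This is an embedded sphere, disjoint from $E$, in the class $[L]+[E]=e_{j,a}$. It is $I$-holomorphic where $|x|\le\rho/3$ and $C^1$-close to $L$ elsewhere, so it is symplectic. It meets $D$ only at $(0,\kappa)$. Hence there is $J_1\in\mathcal J$ that equals $I$ near $E$ and near $(0,\kappa)$, and makes $E'$ holomorphic.

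Let $\gamma$ be the segment $\{x=0,\ 0\le w\le\kappa\}$. On $\mathcal N\setminus C_j$ use the coordinates $x$ and $y=w/x$, with the circle action and orbit map $(w,\mu)$ of Section 2.2. The orbit space is a convex subset of $\mathbb C\times\mathbb R$, and $L\cap\mathcal N$ lies over the upward vertical segment from the origin.

The sphere $T(E',E,\gamma)$ agrees with $L$ outside a compact subset of $\mathcal N$. Inside $\mathcal N$ it lies over a path in the half-plane $w\in[0,\infty)$. This path goes down from the origin, crosses to $w=\kappa$, and rises to rejoin the vertical segment. The two paths are isotopic in the orbit space, keeping the origin and their common upper end fixed. Taking preimages gives the required isotopy. ∎

### 3.3 Constructing the isotopy

*Proof of Proposition 3.1.* Join $J_0$ to $J_1$ by a path $J_s$ in $\mathcal J$ that is generic outside $D$. For $0<s<1$, every simple $J_s$-holomorphic sphere not contained in $D$ has index at least $-1$. By Lemma 3.3, the classes $e_{j,a}$ and $e_{j,b}$ contain embedded $J_s$-holomorphic spheres $E'_s$ and $E_s$. This also holds at the endpoints, where the spheres are $(E_{j,a},E_{j,b})$ and $(E',E)$.

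By positivity of intersections, $E'_s$ and $E_s$ are unique and disjoint, and each meets $D$ in one transverse point of $C_j\setminus\operatorname{Sing}D$. By automatic transversality and uniqueness, they depend smoothly on $s\in[0,1]$.

Isotopy extension in $C_j\setminus\operatorname{Sing}D$ gives embedded paths $\gamma_s$ between the two intersection points, with $\gamma_1=\gamma$. The spheres $T(E'_s,E_s,\gamma_s)$ form an isotopy in $W$. Perturb $\gamma_0$ to avoid $H$ and the other blown up points. Lemma 3.4 and (2.1) then show that $L$ is isotopic to a standard sphere. ∎

## 4 Loops of diffeomorphisms of definite 4-manifolds

In this section $Z$ is a connected sum of copies of $\overline{\mathbb{CP}}{}^2$, and $\mathcal E$ is an orthogonal basis of $H_2(Z)=H^2(Z)$ consisting of classes of square $-1$. We need the following case of [Ba1, Theorem 1.1]; see also [Ba2, §3].

**Theorem 4.1 (Baraglia).** *Let $\mathcal Z\to S^2$ be a smooth fibre bundle with fibre $Z$. Suppose that its vertical tangent bundle has a spin$^c$ structure whose first Chern class $K$ satisfies $(K|_Z)^2=\sigma(Z)$. Then the index bundle of the fibrewise Dirac operator has vanishing first Chern class.*

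By the families index theorem, the conclusion says that
$$K^3-p_1K=0\in H^6(\mathcal Z),\tag{4.1}$$
where $p_1$ is the Pontryagin class of the vertical tangent bundle.

Let $F\in H^2(\mathcal Z)$ be dual to the fibre. Restriction $H^2(\mathcal Z)\to H^2(Z)$ is onto, with kernel generated by $F$, and the same holds modulo $2$. Choose a lift $\xi_\varepsilon\in H^2(\mathcal Z)$ of each $\varepsilon\in\mathcal E$. The next consequence is also due to Baraglia [Ba2]. We include the short derivation.

**Corollary 4.2.** *If $\varepsilon,\varepsilon',\varepsilon''\in\mathcal E$ are distinct, then $\xi_\varepsilon\xi_{\varepsilon'}\xi_{\varepsilon''}=0$.*

*Proof.* The vertical $w_2$ is the reduction of $\sum\xi_e+\delta F$ for some $\delta\in\{0,1\}$. So (4.1) holds for $K=\sum_{e\in\mathcal E} s_e\xi_e+\delta F$, for every choice of signs $s_e=\pm1$. Multiply it by $s_\varepsilon s_{\varepsilon'}s_{\varepsilon''}$ and average over all choices. The only term that survives is $6\,\xi_\varepsilon\xi_{\varepsilon'}\xi_{\varepsilon''}$. ∎

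**Proposition 4.3.** *Let $O_\pm\subset Z$ be connected open sets containing embedded spheres $S_\pm$, and let $c$ be a path from $O_-$ to $O_+$. Suppose that $e,f\in\mathcal E$ satisfy*
$$e\cdot S_-=e\cdot S_+=0,\qquad f\cdot S_-\ne0,\qquad f\cdot S_+\ne0.$$
*Let $\Lambda_s$ be a loop of diffeomorphisms of $Z$, based at the identity and fixing $O_-\cup O_+$ pointwise. Then the 2-cycle swept out by the paths $\Lambda_s(c)$ has intersection number zero with $e$.*

*Proof.* Glue two copies of $Z\times D^2$ by $\Lambda_s$ to form $\mathcal Z\to S^2$. This bundle contains $O_\pm\times S^2$. Let $\sigma_\pm$ be the constant sections through the ends of $c$. The two copies of $c\times D^2$ show that $\sigma_+-\sigma_-$ is homologous, up to sign, to the swept cycle placed in a fibre. So we must prove that $\xi_e(\sigma_+)=\xi_e(\sigma_-)$.

We evaluate $\xi_e\xi_f$ on $S_\pm\times S^2$ in two ways. Since $e\cdot S_\pm=0$, the restriction of $\xi_e$ is pulled back from the base, where it has degree $\xi_e(\sigma_\pm)$. Hence
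$$\langle\xi_e\xi_f,S_\pm\times S^2\rangle=\xi_e(\sigma_\pm)\,(f\cdot S_\pm).$$
On the other hand, $S_\pm\times S^2$ is Poincaré dual to $-\sum_\varepsilon(\varepsilon\cdot S_\pm)\xi_\varepsilon$ plus a multiple of $F$. Multiply this class by $\xi_e\xi_f$. The $F$ term vanishes because $e\cdot f=0$. The term $\varepsilon=e$ has coefficient zero, and the terms $\varepsilon\ne e,f$ vanish by Corollary 4.2. Therefore
$$\langle\xi_e\xi_f,S_\pm\times S^2\rangle=-(f\cdot S_\pm)\,\langle\xi_e\xi_f^2,\mathcal Z\rangle.$$
Dividing by $f\cdot S_\pm$ gives $\xi_e(\sigma_+)=-\langle\xi_e\xi_f^2,\mathcal Z\rangle=\xi_e(\sigma_-)$. ∎

## 5 The winding number and diffeomorphisms

We now determine which isotopies preserve the winding number. Until Section 5.4, fix $j$ with $p_j\ge2$ and $a<b$, and write $\Sigma^k=\Sigma^k_{j,a,b}$.

### 5.1 A diffeomorphism that changes the winding number

Choose a smooth function $\chi(|x|,|w|)$ on $U_j$ with compact support in $\{\big||w|-a\big|<\frac12\}$. We require it to equal $1$ near the circle $\{x=0,\ |w|=a\}$, and to be independent of $|x|$ for small $|x|$. The flow
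$$\psi_s(x,w)=(x,e^{2\pi is\chi}w)$$
extends by the identity to $Y$.

The map $\psi_1$ is the identity near all the blown up points, so it lifts to a diffeomorphism $\Psi$ of $X$. This lift preserves each component of $D$, acts trivially on $H_2(X)$, and commutes with the circle action on $V_j$. Since $\chi=1$ at $(0,a)$ and $\chi=0$ at $(0,b)$, it lowers the winding number of an arc from $a$ to $b$ by one. Thus
$$\Psi(\Sigma^k)\simeq\Sigma^{k-1}.\tag{5.1}$$

### 5.2 Smooth isotopy

**Proposition 5.1.** *If $k\ne k'$, then $\Sigma^k$ and $\Sigma^{k'}$ are not smoothly isotopic in $W$.*

*Proof.* Suppose that they are. Take $k>k'$ and put $\Sigma=\Sigma^k$. By (5.1), $\Sigma$ is isotopic in $W$ to $\Psi^{k-k'}(\Sigma)$. It is therefore isotopic to $\Psi^N(\Sigma)$ for every positive multiple $N$ of $k-k'$.

*Step 1: an isotopy that crosses $C_j$.* Let $M=Y\setminus\bigcup_{i\ne j}C_i$. This is $\mathbb C^\times_t\times\mathbb C_u$ together with $C_j^\circ$, so $\pi_1(M)=\mathbb Z/p_j$.

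Let $\mathcal B\subset M$ be a union of small balls about the points $(0,1),\dots,(0,d_j)$. The restrictions $\psi_s|_{\mathcal B}$, $0\le s\le1$, form a loop of embeddings in which only the ball about $(0,a)$ moves. The space of oriented embeddings of this ball in the complement of the others is homotopy equivalent to the oriented frame bundle of that complement. Its fundamental group is finite. Choose $N$ divisible by its order.

The $N$-fold loop is then contractible. By parametrised isotopy extension, the identity is joined to $\psi_N$ by compactly supported diffeomorphisms of $M$ that fix $\mathcal B$ pointwise. These lift to a path $\Psi'_s$ of diffeomorphisms of $X$ from the identity to $\Psi^N$. Each $\Psi'_s$ is the identity near $\bigcup_{i\ne j}C_i$ and near $E_{j,a}\cup E_{j,b}$.

*Step 2: a loop of diffeomorphisms.* By assumption, there is a compactly supported isotopy $\theta_s$ of $W$ with $\theta_0=\mathrm{id}$ and $\theta_1\Psi^N(\Sigma)=\Sigma$. Let $\phi_s$, $0\le s\le1$, be the path $\Psi'_s$ followed by the path $\theta_s\Psi^N$.

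The map $\phi_1$ acts trivially on homology, so it preserves the orientations of $\Sigma$ and of its normal bundle. Both $\operatorname{Diff}^+(S^2)$ and the group of oriented automorphisms of an oriented plane bundle over $S^2$ are connected. We may therefore choose $\theta_s$ so that $\phi_1$ is the identity on a tubular neighbourhood $\mathcal N\subset W$ of $\Sigma$. Since $\Sigma^2=-2$, there is a Dehn twist $\tau$ about $\Sigma$ supported in $\mathcal N$. It commutes with $\phi_1$, so
$$\Lambda_s=\phi_s\,\tau\,\phi_s^{-1}\tau^{-1}$$
is a loop based at the identity.

Let $Z$ be the one-point compactification of $X\setminus C_0$. Since $X\setminus C_0$ is an iterated blow up of $\mathbb C^2$, the manifold $Z$ is a connected sum of copies of $\overline{\mathbb{CP}}{}^2$, and $\mathcal E$ is an orthogonal basis of $H_2(Z)$. The curve $C_1$ closes up to a smooth sphere in $Z$, with the same intersection numbers with $\mathcal E$ as before.

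All our diffeomorphisms descend to $Z$. They are the identity on connected neighbourhoods $O_-$ of $C_1\cup\dots\cup C_{j-1}$ and $O_+$ of $C_{j+1}\cup\dots\cup C_m$. Let $c\subset C_j$ be the closure of the negative real $w$-axis, a path from $O_-$ to $O_+$.

*Step 3: an intersection number.* Let $\Phi$ be the 2-chain swept out by the paths $\phi_s^{-1}(c)$. Since $\theta_s$ fixes $c$, only the part $\Psi'_s$ contributes. So $\Phi$ is disjoint from $E_{j,a}\cup E_{j,b}$. Its boundary is $\Psi^{-N}(c)-c$, which lies in $C_j$.

Let $\Phi_0$ be the 2-chain in $C_j$ swept out by $\psi_s^{-1}(c)$ for $0\le s\le N$. It has the same boundary as $\Phi$. Its degree is $\pm N$ over $w=a$ and $0$ over $w=b$. The cycle $\Phi-\Phi_0$ therefore satisfies
$$(\Phi-\Phi_0)\cdot e_{j,a}=\pm N,\qquad(\Phi-\Phi_0)\cdot e_{j,b}=0.$$
The chain $\Phi_0$ misses $\Sigma$, so (2.1) gives
$$\Phi\cdot\Sigma=(\Phi-\Phi_0)\cdot[\Sigma]=\pm N.$$

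*Step 4: the swept cycle.* Consider the paths $\phi_s\tau\phi_{s'}^{-1}(c)$ for $(s,s')\in[0,1]^2$. They all have the same endpoints. Since $\tau$ fixes $c$, the paths along the diagonal are the $\Lambda_s(c)$.

Deform the diagonal to the side $s=0$ followed by the side $s'=1$. The first side sweeps out $\tau\Phi$. Since $\tau$ fixes $\phi_1^{-1}(c)\subset C_j$, the second sweeps out the chain $\Phi_1$ traced by $\phi_s\phi_1^{-1}(c)$. So the cycle swept out by $\Lambda_s(c)$ is homologous to $\tau\Phi+\Phi_1$.

The same argument with $\tau$ replaced by the identity shows that $\Phi+\Phi_1$ is null-homologous. The boundary of $\Phi$ misses $\mathcal N$, so the Picard–Lefschetz formula applies. The swept cycle therefore has class
$$[\tau\Phi-\Phi]=\pm(\Phi\cdot\Sigma)[\Sigma]=\pm N(e_{j,a}-e_{j,b}).$$
Its intersection number with $e_{j,a}$ is non-zero.

Now take $i,i'$ from Lemma 2.2. The hypotheses of Proposition 4.3 hold with $S_-=C_i$, $S_+=C_{i'}$, $f=f_j$ and $e=e_{j,a}$. That proposition says that the intersection number is zero, a contradiction. ∎

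### 5.3 Topological isotopy

We use two further results.

- An orientation-preserving diffeomorphism of a lens space that acts trivially on $H_1$ is isotopic to the identity [Bo]; see also [NP, §3.3].
- Let a compact simply connected 4-manifold have a rational homology sphere as boundary. A homeomorphism that fixes the boundary and acts trivially on $H_2$ is topologically isotopic to the identity relative to the boundary. This is a case of [OP, Theorem A], which rests on the Perron–Quinn pseudo-isotopy theorem; see [GGHKP].

**Proposition 5.2.** *If $g=1$, then $\Sigma^k$ and $\Sigma^{k-1}$ are topologically isotopic in $W$.*

*Proof.* Let $\overline W$ be the complement of a thin open plumbing neighbourhood of $D$, containing $\Sigma^k$ and $\Psi(\Sigma^k)$ in its interior. It is simply connected, and its boundary is a lens space. We may assume that, over the annulus $\mathcal A=\{\big||w|-a\big|\le\frac12\}\subset C_j$, the neighbourhood is $\{|y|>R\}$ for some large $R$. There
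$$\Psi(y,w)=\big(G(w)y,\psi(w)\big),\qquad\psi=\psi_1|_{C_j},\qquad G=\frac{P_j\circ\psi}{P_j}.$$
The function $G$ is smooth and nowhere zero, and it equals $1$ near $\partial\mathcal A$. A radial isotopy supported near $C_j$ replaces $G$ by $G/|G|$. After this, $\Psi$ preserves $\overline W$.

On $\partial\overline W$, the map $\Psi$ is supported in $S^1\times\mathcal A$, a collar of a Heegaard torus. It is thus the identity on a Heegaard solid torus, and acts trivially on $H_1(\partial\overline W)$. By the first result above, we can alter $\Psi$ in a collar of $\partial\overline W$ so that it fixes the boundary. None of these changes affects $\Psi(\Sigma^k)$.

The group $H_2(\overline W)$ is free with non-degenerate intersection form, so it injects into $H_2(X)$. Hence $\Psi$ acts trivially on it. The second result above, together with (5.1), completes the proof. ∎

### 5.4 Proof of the main theorems

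*Proof of Theorem 1.1.* Part 1 is Propositions 3.1 and 2.5. Parts 2 and 3 follow from (2.1) and Lemma 2.4. Part 4 is Lemma 2.3 when $p_j=1$, and Proposition 5.1 when $p_j\ge2$. Part 5 follows from Part 4 when $p_j=1$, and from Proposition 5.2 when $p_j\ge2$. ∎

*Proof of Theorem 1.2.* We use the following facts.

- Every Lagrangian sphere in $B_{d,p,q}$ is Hamiltonian isotopic to a matching cycle $L_\gamma$. This is Buck's theorem, in the form proved in [Bu, §§4–5].
- Isotopic paths give Hamiltonian isotopic matching cycles. The Dehn twist about $L_\delta$ takes $L_\gamma$, up to Hamiltonian isotopy, to $L_{\sigma_\delta(\gamma)}$, where $\sigma_\delta$ is the half-twist along $\delta$ [Se3, §16h].
- A squared Dehn twist is smoothly isotopic to the identity [Se1].

By Example 2.1, $L_\gamma$ is the preimage in $V_j$ of an arc that projects to $\gamma$. So $L^k_{a,b}$ is smoothly isotopic to $\Sigma^k_{j,a,b}$. Since $p\ge2$, Theorem 1.1 shows that different triples give different smooth isotopy classes. With the third fact, this proves that the triple of $L$ is unique if it exists, and that it is then a complete smooth isotopy invariant.

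For existence, it suffices to show that two paths $\gamma,\gamma'$ with the same endpoints and winding number differ by squared half-twists. Let $\mathrm{Br}$ be the braid group of $d$ points in $\mathbb C^\times$. It has the presentation
$$\Big\langle\tau,\sigma_1,\dots,\sigma_{d-1}\ \Big|\ \text{braid relations among the }\sigma_i,\ \ (\tau\sigma_1)^2=(\sigma_1\tau)^2,\ \ \tau\sigma_i=\sigma_i\tau\ (i>1)\Big\rangle;$$
see [Bu, Appendix B]. Recording the permutation and the winding numbers of the strands defines a surjection $\pi:\mathrm{Br}\to\mathbb Z^d\rtimes S_d$. Adding the relations $\sigma_i^2=1$ gives the standard presentation of $\mathbb Z^d\rtimes S_d$. So $\ker\pi$ is generated by the conjugates of the $\sigma_i^2$, which are squared half-twists.

The group $\mathrm{Br}$ acts transitively on isotopy classes of paths. Choose $\beta\in\mathrm{Br}$ with $\beta(\gamma)=\gamma'$. After composing with $\sigma_\gamma$ if necessary, we may assume that $\beta$ fixes each endpoint. Since $\gamma$ and $\gamma'$ have equal winding numbers, so do the two strands of $\beta$ based at these endpoints.

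Shrink $\gamma$ to a short segment and move it as a single point, while moving the other $d-2$ points freely. In this way we obtain a braid $\beta_0$ with $\beta_0(\gamma)=\gamma$ and $\pi(\beta_0)=\pi(\beta)$. Then $\gamma'=\beta\beta_0^{-1}(\gamma)$ with $\beta\beta_0^{-1}\in\ker\pi$, as required. ∎
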